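\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\cD{\mathcal D}
\newcommand\fn{\mathfrak n}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\Un{{\rm U}(n)}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title[Complex Paley--Wiener theorems]
{Complex Paley--Wiener theorems\\ on the Heisenberg group\\ and on nilpotent Gelfand pairs}
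\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize by growth conditions the entire functions on $\C^2$ which are $\Un$--spherical transforms of compactly supported radial distributions on the Heisenberg group. If $B$ is a radial compact convex set, for instance a Kor\'anyi ball, an entire function is the transform of a distribution supported in $B$ exactly when it is bounded by a polynomial times the maximum over $B$ of the kernel of the transform. For an arbitrary radial compact set we give an explicit supporting function and identify the hull which it determines.

We also describe the range of the spherical transform for every nilpotent Gelfand pair. The transforms of invariant distributions with compact support are the slowly growing functions on the Gelfand spectrum which extend to entire functions of exponential type.
\end{abstract}

\maketitle

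\section{Introduction}

The spherical functions $\Phi_\zeta$ of the Gelfand pair $(H_n\rtimes\Un,\Un)$ are indexed by their eigenvalues $\zeta=(\xi,\la)\in\C^2$ for the sublaplacian and the central derivative. The bounded ones correspond to the Heisenberg fan $\Sigma\subset\R^2$. Astengo, Di Blasio and Ricci \cite{ADR} showed that the spherical transform $\wh\Lambda$ of a radial distribution with compact support is an entire function of $\zeta$. They characterized compactness of the support by a real-variable condition on $\Sigma$, and proved \cite[Theorem~7.1]{ADR} that, for a suitable $\beta$,
$$
\lim_{j\to\infty}\|(1+\xi)^{-\beta}M_+^j\wh\Lambda\|_{L^p(\Sigma)}^{1/j}=R(\Lambda)^2 .
$$
Here $M_+$ is a difference-differential operator from \cite{BJR2}, and $R(\Lambda)$ is the Kor\'anyi radius of the support. They considered it implausible that the range of the transform has a simple complex-variable description.

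In this paper we give such a description. Our model is the Paley--Wiener--Schwartz theorem \cite[Theorem~7.3.1]{H}: for a compact set $B\subset\R^n$, the entire functions such that
$$
|F(\zeta)|\le C(1+|\zeta|)^M\max_{x\in B}|e^{-i\zeta\cdot x}|
$$
for some $C$ and $M$ are the Fourier transforms of the distributions supported in the convex hull of $B$. We prove the following three statements.

\begin{enumerate}
\item[(i)] An entire function $F$ on $\C^2$ is the transform of a radial distribution with compact support if and only if it has polynomial growth on $\Sigma$ and
$$
|F(\xi,\la)|\le Ce^{A(|\xi|^{1/2}+|\la|)}
$$
for some $A$ and $C$. The corresponding statement holds for every nilpotent Gelfand pair (Theorem~\ref{range}).

\item[(ii)] Let $B\subset H_n$ be radial, compact and convex. An entire function $F$ is the transform of a radial distribution supported in $B$ if and only if, for some $C$ and $M$,
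\begin{equation}\label{intro}
|F(\zeta)|\le C(1+|\zeta|)^M\max_{x\in B}|\Phi_\zeta(x^{-1})|\qquad\forall\zeta\in\C^2 .
\end{equation}
More generally, if the sections of $B$ at constant height are balls, then \eqref{intro} characterizes the distributions supported in an explicit hull $\wt B$, which may be smaller than the convex hull. A version with an explicit supporting function holds for all radial compact sets (Theorem~\ref{main}).

\item[(iii)] The hull of $\supp\Lambda$, and with it the convex hull and the radius $R(\Lambda)$, is given by a formula in terms of the growth of $\wh\Lambda$ along the curves $\tau\mapsto(-\sigma^2\tau^2,\pm i\tau)$ (Theorem~\ref{indicator}).
\end{enumerate}

Statements (i) and (ii) have versions for smooth and for square-integrable functions. For nilpotent pairs other than $(H_n,\Un)$ we only bound the radius of the support by a constant multiple of the type $A$, and we do not obtain an analogue of (ii). For the inverse transform the doubt expressed in \cite{ADR} is well founded, in the sense that the analogue of (ii) is false.

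Complex Paley--Wiener theorems for spherical transforms go back to Helgason \cite{He} and Gangolli \cite{G} for symmetric spaces of noncompact type. In the compact case there is a local theorem of \'Olafsson and Schlichtkrull \cite{OS}, in which the spectrum is a thin subset of the parameter space, as it is here. Dann and \'Olafsson \cite{DO} raise the problem for general Gelfand pairs, also for non-invariant functions, and list the Heisenberg pair as unsolved. The results known to us on $H_n$ are of other kinds. The theorems of \cite{ADR} follow the real-variable theory of \cite{AdJ}, and Campos \cite{C} obtained analogues for ${\rm U}(p,q)$. Spectral Paley--Wiener theorems are proved in \cite{F,NT}, and Thangavelu \cite{T} treats the inverse transform by means of orbital integrals.

We borrow several ideas. Luna's theorem on analytic invariants \cite{L} plays the role that G.~Schwarz's theorem on smooth invariants has in \cite{ADR1,FRY}. Iterated convolutions are used as in the Ehrenpreis--H\"ormander construction of cutoff functions \cite[\S1.3]{H}. The estimates of spherical functions are a rough but uniform form of the Liouville--Green approximation. Localization of the support through multiplication by polynomials is familiar from support theorems for the Radon transform, see \cite{S}.

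Section~2 fixes the notation, and Section~3 contains the estimates of spherical functions. Statement (i) is proved in Section~4. The hull is studied in Section~5, and (ii) and (iii) are proved in Section~6. The counterexample for the inverse transform is in Section~7.

\section{Notation}

\subsection{Nilpotent Gelfand pairs}
General references for this subsection are \cite{BJR1,FRY,W}. Let $N$ be a connected, simply connected nilpotent Lie group. Let $K$ be a compact group of automorphisms such that the algebra $L^1(N)^K$ of invariant integrable functions is commutative. By \cite{BJR1}, $N$ has step at most two and the bounded spherical functions are of positive type. We identify $N$ with its Lie algebra $\fn$, so that $xy=x+y+\frac12[x,y]$, and fix a $K$--invariant inner product. The automorphic dilations multiply $[\fn,\fn]$ by $r^2$ and its orthogonal complement by $r$.

The rule
$$
\Op(p)f(x)=p(-i\partial_y)f(xy)\big|_{y=0}
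$$
is a $K$--equivariant bijection from polynomials on $\fn$ to left-invariant differential operators. We call $p$ the symbol of $\Op(p)$. Fix real generators $\rho=(\rho_1,\dots,\rho_d)$ of the algebra of invariant polynomials, with $\rho_j$ homogeneous of ordinary degree $m_j\ge1$ and also homogeneous for the dilations. The operators $D_j=\Op(\rho_j)$ commute and generate all the invariant operators.

A bounded spherical function is determined by the $d$--tuple $\zeta$ of its eigenvalues for $D=(D_1,\dots,D_d)$, and we denote it by $\Phi_\zeta$. This identifies the Gelfand spectrum with a closed set $\Sigma\subset\R^d$ \cite{FR}. For $\zeta\in\C^d$ and $\alpha\in\N^d$ we put
$$
\|\zeta\|=\sum_j|\zeta_j|^{1/m_j},\qquad \omega=\omega(\zeta)=2+\|\zeta\|,\qquad [\alpha]=\sum_jm_j\alpha_j .
$$
Note that the weight $m_j$ is the order of $D_j$, not its degree for the dilations. An entire function $F$ on $\C^d$ is of \emph{exponential type} if
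\begin{equation}\label{exp}
|F(\zeta)|\le C_0\,e^{A\|\zeta\|}\qquad\forall\zeta\in\C^d
\end{equation}
for some $A,C_0>0$. A function on $\Sigma$ is \emph{slowly growing} if it is $O(\omega^M)$ for some $M$, and \emph{rapidly decreasing} if it is $O(\omega^{-M})$ for all $M$.

Write $\check f(x)=f(x^{-1})$. The spherical transform of an invariant distribution $\Lambda$ with compact support is $\wh\Lambda(\zeta)=\langle\Lambda,\check\Phi_\zeta\rangle$. It turns convolutions into products and $D_j$ into multiplication by $\zeta_j$. For $\zeta\in\Sigma$ we have $|\Phi_\zeta|\le1$, and $\Phi_\zeta$ is an eigenfunction of the elliptic operator $\Op(|\cdot|^2)$ with eigenvalue polynomial in $\zeta$. Hence $\Phi_\zeta$ is real analytic and, by elliptic estimates, $\wh\Lambda$ is slowly growing on $\Sigma$.

Let $\mu$ be the Plancherel measure. The transform extends to a unitary map of $L^2(N)^K$ onto $L^2(\mu)$. If $f\in\cD(N)^K$, then $\wh f$ is rapidly decreasing and
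\begin{equation}\label{inv}
f(0)=\int_\Sigma\wh f\,d\mu .
\end{equation}
These functions $\wh f$ are dense in $C_0(\Sigma)$. The measure $\mu$ is homogeneous under dilations, hence tempered. Its support is all of $\Sigma$, because $N$ is amenable and each $\Phi_\zeta$, $\zeta\in\Sigma$, is of positive type.

\subsection{The Heisenberg group}
We use the normalizations of \cite{ADR}. Thus $H_n=\C^n\times\R$, with product $(z,t)(w,u)=(z+w,t+u+\frac12\IM\langle w|z\rangle)$, and $K=\Un$. Invariant objects are called radial. The generators are the sublaplacian and $-i\partial_t$, so that $\zeta=(\xi,\la)$ and $\|\zeta\|=|\xi|^{1/2}+|\la|$. The spectrum $\Sigma$ is the closure of the set of points $((2j+n)|\la|,\la)$, $j\in\N$, $\la\in\R$. The Kor\'anyi norm is $(|z|^4/16+t^2)^{1/4}$.

There is a spherical function $\Phi_\zeta(z,t)=e^{i\la t}\phi_\zeta(|z|)$ for every $\zeta\in\C^2$, and it is entire in $\zeta$ \cite[Lemma~3.1]{ADR}. Here $\phi=\phi_\zeta$ is the regular solution of
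\begin{equation}\label{ode}
\phi''+\frac{2n-1}r\,\phi'=V\phi,\qquad \phi(0)=1,\qquad V(r)=\frac{\la^2r^2}4-\xi .
\end{equation}
So $\wh\Lambda$ is defined and entire on $\C^2$. An entire function vanishing on $\Sigma$ is zero, since its homogeneous parts vanish on infinitely many lines.

For $\la\ne0$ one has $\phi_\zeta(r)=e^{-\la r^2/4}\,{}_1F_1(\frac n2-\frac\xi{2\la},n;\frac{\la r^2}2)$. The contiguous relation of ${}_1F_1$ in its first parameter reads
\begin{equation}\label{rec}
\la^2r^2\phi_{\xi,\la}=(n\la-\xi)\,\phi_{\xi-2\la,\la}+2\xi\,\phi_{\xi,\la}-(n\la+\xi)\,\phi_{\xi+2\la,\la}.
\end{equation}
It corresponds to the operator $M_+-M_-$ of \cite{BJR2,ADR}.

\section{Spherical functions}

\subsection{Holomorphic extension in the eigenvalues}
In this subsection $(N,K)$ is any nilpotent Gelfand pair. Since no formula for $\Phi_\zeta$ is at hand, we estimate its Taylor coefficients. We need the following case of Luna's theorem \cite{L}: a $K$--invariant analytic function on $\fn$ coincides near $0$ with $G\circ\rho$, for some convergent power series $G$.

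\begin{lemma}\label{luna}
There is a constant $C$ with the following property. Every invariant polynomial $p$, homogeneous of degree $k$ and bounded by $1$ on the unit ball of $\fn_\C$, can be written as
$$
p=\sum_{[\alpha]=k}a_\alpha\rho^\alpha,\qquad\sum|a_\alpha|\le C^k .
$$
\end{lemma}

\begin{proof}
For each fixed $k$ there is such a constant. So, if the lemma fails, there are polynomials $p_l$ as in the statement, of degrees $k_1<k_2<\cdots$, such that every representation of $p_l$ has $\sum|a_\alpha|\ge l^{2k_l}$. The function $\sum_ll^{-k_l}p_l$ is entire and invariant. Near $0$ it equals $\sum g_\alpha\rho^\alpha$, where $\sum_{[\alpha]=k}|g_\alpha|\le C^k$ for $k\ge1$. Comparing homogeneous parts gives $p_l=l^{k_l}\sum_{[\alpha]=k_l}g_\alpha\rho^\alpha$, a contradiction for $l>C$.
\end{proof}

\begin{lemma}\label{Q}
There are polynomials $Q_\alpha$ on $\C^d$ and a constant $C$ such that $\Op(\rho^\alpha)=Q_\alpha(D)$ and
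$$
|Q_\alpha(\zeta)|\le C^k(\|\zeta\|+k)^k\le(Ck)^ke^{\|\zeta\|},\qquad k=[\alpha],\quad\zeta\in\C^d .
$$
\end{lemma}

\begin{proof}
For $x,\eta\in\fn$ put $\eta_x=\eta+\frac12({\rm ad}\,x)^*\eta$, so that $\langle\eta,xy\rangle=\langle\eta,x\rangle+\langle\eta_x,y\rangle$. The symbol of an operator at $\eta$ is obtained by applying it to $e^{i\langle\eta,\cdot\rangle}$ and evaluating at $0$. Hence the symbol of $D_j\Op(\rho^\alpha)$ is
$$
\rho_j(-i\partial_x)\big[e^{i\langle\eta,x\rangle}\rho(\eta_x)^\alpha\big]_{x=0}
=\sum_{\beta\le\alpha}\binom\alpha\beta\rho(\eta)^{\alpha-\beta}c_{j\beta}(\eta),
$$
where
$$
c_{j\beta}(\eta)=\rho_j(-i\partial_x)\big[e^{i\langle\eta,x\rangle}\big(\rho(\eta_x)-\rho(\eta)\big)^\beta\big]_{x=0}.
$$
The $c_{j\beta}$ are invariant polynomials independent of $\alpha$, and $c_{j0}=\rho_j$. The factor $(\rho(\eta_x)-\rho(\eta))^\beta$ is homogeneous of degree $[\beta]$ in $\eta$ and vanishes to order $|\beta|$ at $x=0$. So $c_{j\beta}=0$ if $|\beta|>m_j$. Otherwise at most $m_j-|\beta|$ derivatives fall on the exponential, and $\deg c_{j\beta}\le[\beta]+m_j-|\beta|$.

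Write these finitely many polynomials, once and for all, as combinations of monomials $\rho^\gamma$ with $[\gamma]\le\deg c_{j\beta}$. Let $k=[\alpha]+m_j$. Since $\binom\alpha\beta\le k^{|\beta|}$, we obtain
$$
\Op(\rho_j\rho^\alpha)=D_j\Op(\rho^\alpha)-\sum_{[\gamma]<k}b_\gamma\Op(\rho^\gamma),
\qquad\sum_\gamma|b_\gamma|\,k^{[\gamma]-k}\le C',
$$
with $C'$ independent of $\alpha$ and $j$. Define $Q_0=1$ and, choosing one decomposition $\alpha+e_j$ of each nonzero multi-index, $Q_{\alpha+e_j}=\zeta_jQ_\alpha-\sum b_\gamma Q_\gamma$. With $C=1+C'$, induction on $k$ gives
\[
|Q_{\alpha+e_j}(\zeta)|\le C^{k-1}(\|\zeta\|+k)^k\Big(1+\sum_\gamma|b_\gamma|k^{[\gamma]-k}\Big)\le C^k(\|\zeta\|+k)^k .\qedhere
\]
\end{proof}

\begin{proposition}\label{ext}
If $\Lambda$ is an invariant distribution with compact support, then $\wh\Lambda$ is the restriction to $\Sigma$ of an entire function of exponential type.
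\end{proposition}

\begin{proof}
Use orthonormal coordinates on $\fn$, and let $p_\nu$ be the $K$--average of the monomial $\eta^\nu$. By the two lemmas, $\Op(p_\nu)=R_\nu(D)$ for a polynomial $R_\nu$ with $|R_\nu(\zeta)|\le(C|\nu|)^{|\nu|}e^{\|\zeta\|}$. For $\zeta\in\Sigma$ the invariance of $\Phi_\zeta$ gives
$$
(-i\partial)^\nu\Phi_\zeta(0)=\Op(p_\nu)\Phi_\zeta(0)=R_\nu(\zeta).
$$
Since $\sum_{|\nu|=k}|x^\nu|/\nu!=(\sum|x_i|)^k/k!$ and $k^k\le e^kk!$, there is $\eps>0$ such that
$$
\Psi(\zeta,x)=\sum_\nu\frac{(ix)^\nu}{\nu!}\,R_\nu(\zeta)
$$
is holomorphic and bounded by $2e^{\|\zeta\|}$ on $\C^d\times\{x\in\fn_\C:|x|<\eps\}$. By analyticity, $\Psi(\zeta,x)=\Phi_\zeta(x)$ when $\zeta\in\Sigma$ and $x$ is real.

If $\Lambda$ is supported in $\{|x|<\eps\}$, the function $\zeta\mapsto\langle\Lambda,\Psi(\zeta,-\,\cdot\,)\rangle$ extends $\wh\Lambda$, and it is of exponential type by Cauchy's estimates in $x$. The general case follows by a dilation of $N$, whose effect on the transform is to multiply each variable $\zeta_j$ by a positive constant.
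\end{proof}

\subsection{Estimates on the Heisenberg group}\label{sec:est}
We now determine the size of $\phi=\phi_\zeta$ for all $\zeta\in\C^2$, up to powers of $\omega$. Put
$$
a(r)=\big|\RE\sqrt{V(r)}\big|,\qquad h(r)=h_\zeta(r)=\int_0^ra(s)\,ds,
$$
$$
E(r)=|\phi(r)|+|\phi'(r)|,\qquad\phi^*(r)=\max_{0\le s\le r}|\phi(s)| .
$$
Fix $R\ge1$; all radii will lie in $[0,R]$. We write $X\lesssim Y$ if $X\le\omega^CY$, with $C$ independent of $\zeta$ and of the radii, and $X\approx Y$ if $X\lesssim Y\lesssim X$. Since $\omega\ge2$, this notation absorbs multiplicative constants.

As $r$ increases, $V(r)$ moves monotonically along a straight line in $\C$, and $|V|\le C\omega^2$. We shall use the identities
\begin{equation}\label{a2}
2a^2=|V|+\RE V,
\end{equation}
\begin{equation}\label{green}
\big(r^{2n-1}\phi'\bar\phi\big)'=r^{2n-1}\big(|\phi'|^2+V|\phi|^2\big).
\end{equation}

\begin{lemma}\label{local}
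The following estimates hold.
\begin{enumerate}
\item[(a)] $E(r)\approx E(r')$ if $|r-r'|\le1/\omega$.
\item[(b)] $|\partial^\nu\phi(|z|)|\lesssim E(|z|)$ for each fixed derivative $\partial^\nu$ on $\R^{2n}$.
\item[(c)] $E(r)^2\lesssim\int_I|\phi(s)|^2s^{2n-1}ds$ if $I\subset[0,R]$ is an interval of length $1/\omega$ containing $r$.
\end{enumerate}
In particular, $\phi^*(r)\approx\max_{[0,r]}E$.
\end{lemma}

\begin{proof}
From $\phi'(r)=r^{1-2n}\int_0^rV\phi\,s^{2n-1}ds$ we get $|\phi-1|\le1/2$ and $|\phi'|\le C\omega$ on $[0,c/\omega]$, for a small constant $c$. For $r\ge c/\omega$ the vector $(\omega\phi,\phi')$ solves a linear system with coefficients $O(\omega)$. So (a) follows from Gronwall's inequality, also on $[0,R+1]$.

The function $u(z)=\phi(|z|)$ solves $\Delta u=V(|z|)u$ on $\R^{2n}$. If a ball of radius $1/(2\omega)$ is rescaled to the unit ball, the potential and its derivatives become uniformly bounded. Interior elliptic estimates give
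$$
|\partial^\nu u(z)|^2\lesssim\int_{|w-z|<1/(2\omega)}|u(w)|^2\,dw .
$$
Together with (a) this yields (b). It also yields (c), on taking for $|z|$ the midpoint of $I$. The last assertion follows from (a) if $r\le1/\omega$, and from (c) otherwise.
\end{proof}

\begin{lemma}\label{wkb}
The interval $[0,R]$ can be divided into a number of intervals, bounded independently of $\zeta$, on each of which
$$
E(r')/E(r)\approx e^{\pm(h(r')-h(r))}
$$
with a fixed choice of sign.
\end{lemma}

\begin{proof}
On $[0,1/\omega]$ both sides are $\approx1$. The same holds on the interval where $r\ge1/\omega$ and $|V|\le1$, because there $a\le1$ and $|E'|\le(1+2n/r)E$ almost everywhere.

Divide the rest into boundedly many intervals on which $|V|\ge1$ and $V$ stays in one closed quadrant. Conjugating if necessary, suppose that $\IM V\ge0$, and let $q=\sqrt V$ with $0\le\arg q\le\pi/2$. Put $\gamma=0$ for the first quadrant and $\gamma=\pi/2$ for the second. Then $|\arg q-\gamma|\le\pi/4$, and by \eqref{green} the function
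$$
J=\RE\big(e^{-i\gamma}r^{2n-1}\phi'\bar\phi\big)
$$
is nondecreasing. After one more subdivision we have $\pm J\ge0$, with a fixed sign. The angle between $\phi'$ and $\pm q\phi$, when both are nonzero, is then at most $3\pi/4$. Hence $v=\phi'\pm q\phi$ satisfies $|v|\ge\frac13(|\phi'|+|q\phi|)$, and in particular $|v|\approx E$. By \eqref{ode},
$$
v'\mp qv=\pm q'\phi-\frac{2n-1}r\,\phi',
\qquad\text{so that}\qquad
\Big|\frac{v'}v\mp q\Big|\le C\Big(\frac{|V'|}{|V|}+\frac1r\Big).
$$
The integral of the right-hand side is $O(\log\omega)$, since $r\ge1/\omega$ and $V$ runs once through a segment of the annulus $1\le|V|\le C\omega^2$. As $\RE q=a$, it remains to take real parts and integrate.
\end{proof}

We note two consequences. First,
\begin{equation}\label{upper}
E(r')\lesssim e^{|h(r')-h(r)|}E(r),\qquad\text{and in particular}\qquad\phi^*(r)\lesssim e^{h(r)} .
\end{equation}
Second, suppose that $E(r)\lesssim E(r')$ for all $r\le r'$ in an interval $I$. Then $h$ increases by $O(\log\omega)$ on each part of $I$ carrying the minus sign, and therefore
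\begin{equation}\label{incr}
E(r')/E(r)\approx e^{h(r')-h(r)}\qquad\forall r,r'\in I .
\end{equation}

A lower bound matching \eqref{upper} is false in general, as $\phi_{n\la,\la}(r)=e^{-\la r^2/4}$ shows. The obstruction is the set
$$
Z=\big\{r\in[0,R]:\dist\big(V(r),(-\infty,0]\big)\le1\big\},
$$
which is empty or a closed interval. By \eqref{a2}, $a\le1$ on $Z$.

\begin{proposition}\label{size}
If $[0,r)$ does not meet $Z$, then $\phi^*(r)\approx e^{h(r)}$. If $Z=[r_1,r_2]$, there is a real number $c=c(\zeta)$ such that
\begin{equation}\label{twoterms}
\phi^*(r)\approx e^{h(\min(r,r_1))}+e^{h(r)-c}\qquad\forall r\in[0,R].
\end{equation}
\end{proposition}

\begin{proof}
Let $r<r'$, and suppose that $(r,r')$ does not meet $Z$. The set $V([r,r'])+[0,\infty)$ is convex and has distance at least $1$ from the origin. Hence, by \eqref{green},
\begin{align*}
\int_r^{r'}|\phi|^2s^{2n-1}ds&\le\Big|\int_r^{r'}\big(|\phi'|^2+V|\phi|^2\big)s^{2n-1}ds\Big|\\
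&\le r^{2n-1}E(r)^2+(r')^{2n-1}E(r')^2 .
\end{align*}
By Lemma~\ref{local}(c), or by (a) if $r'-r\le1/\omega$,
\begin{equation}\label{nopeak}
E(s)\lesssim E(r)+E(r')\qquad\forall s\in[r,r'],
\end{equation}
and the term $E(r)$ can be omitted if $r=0$. So \eqref{incr} applies on any interval $[0,r]$ such that $[0,r)\cap Z=\emptyset$. There it gives $E\approx e^h$, which proves the first assertion.

Now let $Z=[r_1,r_2]$, and let $r_3$ be a minimum point of $E$ on $[r_2,R]$. On $Z$ we have $E\approx E(r_1)\approx e^{h(r_1)}$, by \eqref{upper}. By \eqref{nopeak}, $E\lesssim E(r_2)$ on $[r_2,r_3]$, while for $r_3\le s\le s'$
$$
E(s)\lesssim E(r_3)+E(s')\le2E(s').
$$
Thus \eqref{incr} gives $E\approx e^{h-c}$ on $[r_3,R]$, where $c=h(r_3)-\log E(r_3)$. Finally, $e^{h-c}\lesssim E$ on $[0,r_3]$ by \eqref{upper}.

It follows that each term on the right of \eqref{twoterms} is $\lesssim\max_{[0,r]}E$, and that $E(r)$ is $\lesssim$ their sum. This sum is nondecreasing in $r$, so \eqref{twoterms} holds.
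\end{proof}

\section{The range of the spherical transform}

\begin{theorem}\label{range}
Let $(N,K)$ be a nilpotent Gelfand pair. For a function $g$ on $\Sigma$ the following are equivalent.
\begin{enumerate}
\item $g=\wh\Lambda$ for an invariant distribution $\Lambda$ with compact support.
\item $g$ is slowly growing and extends to an entire function of exponential type on $\C^d$.
\item $\omega^{-M}g\in L^1(\mu)$ for some $M$, and $g$ extends to an entire function of exponential type on $\C^d$.
\end{enumerate}
In this case $\Lambda$ is in $L^2(N)$ if and only if $g\in L^2(\mu)$, and it is smooth if and only if $g$ is rapidly decreasing. If an extension satisfies \eqref{exp}, then $\supp\Lambda$ lies in the ball of radius $CA$ about $0$ for the left-invariant Riemannian metric, with $C$ independent of $g$.
\end{theorem}

The idea is to approximate the multiplier $g(D)$ by differential operators, whose kernels are supported at the origin. The next lemma controls the error on the whole spectrum.

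\begin{lemma}\label{taylor}
If an entire function $F$ satisfies \eqref{exp}, then for every $m\ge1$ there is a polynomial $P_m$ such that
$$
|F(\zeta)-P_m(\zeta)|\le\big(2C_0+|F(\zeta)|\big)\Big(\frac{2eA\|\zeta\|}m\Big)^m\qquad\forall\zeta\in\C^d .
$$
\end{lemma}

\begin{proof}
Let $F_k$ be the sum of the terms with $[\alpha]=k$ in the Taylor series of $F$, and let $P_m=\sum_{k<m}F_k$. Fix $\zeta\ne0$ and put $y=A\|\zeta\|/m$. Cauchy's estimate for $w\mapsto F(w^{m_1}\zeta_1,\dots,w^{m_d}\zeta_d)$ on the circle $|w|=1/y$ gives $|F_k(\zeta)|\le C_0e^my^k$. If $y\le1/2$, summing over $k\ge m$ gives $|F-P_m|\le2C_0(ey)^m$. If $y>1/2$, summing over $k<m$ gives $|P_m|\le2C_0(2ey)^m$, and trivially $|F|\le|F|\,(2ey)^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}]
Proposition~\ref{ext} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ holds because $\mu$ is tempered.

Assume (3), and let $F$ be an extension satisfying \eqref{exp}. The formula
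$$
\langle\Lambda,\check f\rangle=\int_\Sigma F\wh f\,d\mu,\qquad f\in\cD(N)^K,
$$
composed with averaging over $K$, defines an invariant distribution $\Lambda$.

Choose an even, nonnegative $u\in\cD(N)^K$ with integral $1$, supported in the Euclidean unit ball. For $0<\eps\le1$ let $u_\eps(x)=\eps^{-\dim N}u(x/\eps)$, where the scaling is isotropic. On $\Sigma$ we have $|\wh u_\eps|\le1$ and $|\zeta_j\wh u_\eps|\le\|D_ju_\eps\|_1\le C\eps^{-m_j}$. Hence
\begin{equation}\label{bump}
\|\zeta\|\,|\wh u_\eps(\zeta)|\le C_1/\eps\qquad\forall\zeta\in\Sigma .
\end{equation}
Since $u$ is even, $\wh u_\eps(\zeta)=1+O(\eps^2)$ for fixed $\zeta$. The path $s\mapsto sx$, $0\le s\le1$, has Riemannian length $|x|$, so $u_\eps$ is supported in the Riemannian ball of radius $\eps$.

Let $R>2eAC_1$, and let $f\in\cD(N)^K$ be supported outside the closed Riemannian ball of radius $R$. For $m\ge R$ let $f_m$ be the convolution of $f$ with $m$ copies of $u_{R/m}$. Then $f_m$ vanishes near $0$, and \eqref{inv} gives
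$$
\int_\Sigma P_m\wh f_m\,d\mu=\big(P_m(D)f_m\big)(0)=0 .
$$
As $\wh f_m=\wh f\,(\wh u_{R/m})^m$, Lemma~\ref{taylor} and \eqref{bump} imply
$$
\Big|\int_\Sigma F\wh f_m\,d\mu\Big|\le\Big(\frac{2eAC_1}R\Big)^m\int_\Sigma(2C_0+|F|)\,|\wh f|\,d\mu\longrightarrow0 .
$$
On the other hand $\wh f_m\to\wh f$ pointwise, and $|\wh f_m|\le|\wh f|$. Thus $\langle\Lambda,\check f\rangle=0$, and $\Lambda$ is supported in the ball of radius $2eAC_1$.

Applying \eqref{inv} to $\Lambda*f$, we find that $\int(F-\wh\Lambda)\wh f\,d\mu=0$ for all $f\in\cD(N)^K$. Replace $f$ by $f*f'$ and use the density of the functions $\wh{f'}$ in $C_0(\Sigma)$. We get $F=\wh\Lambda$ almost everywhere, and hence on all of $\Sigma$. This proves (1).

The assertion on $L^2$ is Plancherel's theorem. If $g$ is rapidly decreasing, then $\Op(|\cdot|^2)^j\Lambda\in L^2(N)$ for all $j$, so $\Lambda$ is smooth. The converse is clear.
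\end{proof}

\section{Supporting functions and hulls}

From now on $N=H_n$. Let $B$ be a nonempty radial compact set. Its \emph{supporting function} is
\begin{equation}\label{HB}
H_B(\xi,\la)=\max_{(z,t)\in B}\Big(t\,\IM\la+\int_0^{|z|}\Big|\IM\sqrt{\xi-\la^2s^2/4}\,\Big|\,ds\Big).
\end{equation}
The integral is $h_\zeta(|z|)$. Clearly $H_B(s^2\xi,s\la)=sH_B(\xi,\la)$ for $s>0$, and $H_B\le C\|\zeta\|$. At the point $\zeta=(-\sigma^2,i\tau)$, with $\sigma\ge0$ and $\tau\in\R$, the function to be maximized is
$$
\psi_{\sigma,\tau}(z,t)=\tau t+\int_0^{|z|}\big(\sigma^2-\tau^2s^2/4\big)_+^{1/2}\,ds .
$$
These functions take the place of linear forms. We define the \emph{hull} of $B$ by
$$
\wt B=\big\{x\in H_n:\ \psi_{\sigma,\tau}(x)\le\max_B\psi_{\sigma,\tau}\quad\forall\sigma\ge0,\ \tau\in\R\big\}.
$$
We call $B$ \emph{solid} if $(z,t)\in B$ and $|w|\le|z|$ imply $(w,t)\in B$. The hull is solid and contains $B$. Taking $\sigma=0$ or $\tau=0$, we see that it is compact.

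\begin{lemma}\label{convex}
If $B$ is convex in $\R^{2n+1}$, then $\wt B=B$.
\end{lemma}

\begin{proof}
Let $(z_0,t_0)\notin B$. Separate this point from $B$ by a linear form and maximize the form over $\Un$--orbits. We find $\alpha\ge0$ and $\tau\in\R$ such that $\alpha(|z|-|z_0|)+\tau(t-t_0)<0$ on $B$. Let $\sigma^2=\alpha^2+\tau^2|z_0|^2/4$. As a function of $(|z|,t)$, $\psi_{\sigma,\tau}$ is concave and has gradient $(\alpha,\tau)$ at $(|z_0|,t_0)$. Hence $\psi_{\sigma,\tau}<\psi_{\sigma,\tau}(z_0,t_0)$ on $B$.
\end{proof}

The converse fails. For $0<c<\pi\sigma^2/2$ the compact set $\{\psi_{\sigma,1}\le c\}\cap\{\psi_{\sigma,-1}\le c\}$ equals its hull and is not convex.

The next result is a maximum principle. It shows that the other complex values of $\zeta$ do not distinguish $B$ from $\wt B$ either. Below, the number $R$ of Subsection~\ref{sec:est} is taken so large that $\{|z|\le R-1\}$ contains all the compact sets involved.

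\begin{proposition}\label{maxprinciple}
We have $H_{\wt B}=H_B$ on $\C^2$. If $B$ is solid, then
$$
\max_{\wt B}|\check\Phi_\zeta|\approx\max_B|\check\Phi_\zeta| .
$$
\end{proposition}

\begin{proof}
Fix $\zeta$ and let $\tau=\IM\la$. By \eqref{a2}, the derivative of $2a^2$ with respect to $r^2/4$ is almost everywhere at least $-|\la|^2+\RE\la^2=-2\tau^2$. So $a(r)^2+\tau^2r^2/4$ is nondecreasing. Given $r_*\ge0$, put
$$
\sigma^2=a(r_*)^2+\tau^2r_*^2/4,\qquad b(s)=\big(\sigma^2-\tau^2s^2/4\big)_+^{1/2}.
$$
Then $a\le b$ on $[0,r_*]$ and $a\ge b$ on $[r_*,\infty)$, so
\begin{equation}\label{support}
h(r)-h(r_*)\ge\int_{r_*}^rb\qquad\forall r\ge0 .
\end{equation}
Let $(z_0,t_0)\in\wt B$ and $r_0=|z_0|$. By the definition of the hull there is $(z,t)\in B$, depending on $r_*$, such that, with $r=|z|$,
\begin{equation}\label{point}
\tau(t-t_0)+\int_{r_0}^rb\ge0 .
\end{equation}
The choice $r_*=r_0$ gives $\tau t_0+h(r_0)\le\tau t+h(r)$. This proves that $H_{\wt B}=H_B$.

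For a solid set, the maximum of $|\check\Phi_\zeta|$ equals that of $e^{\tau t}\phi^*(|z|)$. By Proposition~\ref{size} and what we have just proved, it remains to treat the first term of \eqref{twoterms}. Choose $r_*=\min(r_0,r_1)$. For $s\ge r_1$ we have $b(s)\le b(r_1)\le a(r_1)\le1$. Hence \eqref{support} and \eqref{point} give
\begin{align*}
h(\min(r,r_1))-h(\min(r_0,r_1))&\ge\int_{r_*}^{\min(r,r_1)}b\\
&\ge\int_{r_0}^rb-R\ge\tau(t_0-t)-R .
\end{align*}
So the maximum of $e^{\tau t+h(\min(|z|,r_1))}$ over $\wt B$ is at most $e^R$ times its maximum over $B$.
\end{proof}

\section{The Paley--Wiener--Schwartz theorem on the Heisenberg group}

For an entire function $F$ on $\C^2$ and $\sigma>0$, define the indicators
$$
I_F^\pm(\sigma)=\limsup_{\tau\to+\infty}\frac1\tau\log\big|F(-\sigma^2\tau^2,\pm i\tau)\big| .
$$
We can now state the main result.

\begin{theorem}\label{main}
Let $B\subset H_n$ be a nonempty radial compact set. For an entire function $F$ on $\C^2$ the following are equivalent.
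\begin{enumerate}
\item $F=\wh\Lambda$ for a radial distribution $\Lambda$ supported in $\wt B$.
\item $F$ is slowly growing on $\Sigma$ and, for some $C$ and $M$,
$$
|F(\zeta)|\le C(1+|\zeta|)^Me^{H_B(\zeta)}\qquad\forall\zeta\in\C^2 .
$$
\item $F$ is slowly growing on $\Sigma$ and of exponential type, and $I_F^\pm(\sigma)\le H_B(-\sigma^2,\pm i)$ for all $\sigma>0$.
\end{enumerate}
If $B$ is solid, they are also equivalent to the single estimate
\begin{enumerate}
\item[(4)] for some $C$ and $M$,
$$
|F(\zeta)|\le C(1+|\zeta|)^M\max_{x\in B}|\Phi_\zeta(x^{-1})|\qquad\forall\zeta\in\C^2 .
$$
\end{enumerate}
\end{theorem}

Every orbit in $\wt B$ carries a radial measure. Therefore these conditions characterize the distributions supported in $B$ itself if and only if $B=\wt B$. By Lemma~\ref{convex} this includes all convex sets, and in particular the Kor\'anyi balls.

The implication $(3)\Rightarrow(1)$ rests on the following formula. We write $H_\Lambda$ for $H_{\supp\Lambda}$.

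\begin{theorem}\label{indicator}
Let $\Lambda\ne0$ be a radial distribution with compact support, and let $F=\wh\Lambda$. For every $\sigma_0\ge0$,
$$
H_\Lambda(-\sigma_0^2,\pm i)=\sup_{\sigma>\sigma_0}\Big(I^\pm_F(\sigma)-\frac\pi2\big(\sigma^2-\sigma_0^2\big)\Big).
$$
\end{theorem}

We prove the two theorems after two preliminary results.

\begin{lemma}\label{direct}
If $\Lambda\neq0$ is radial with compact support, then
$$
|\wh\Lambda(\zeta)|\lesssim\max_{(z,t)\in\supp\Lambda}e^{t\IM\la}\,\phi^*(|z|)\lesssim e^{H_\Lambda(\zeta)},
$$
with constants depending on $\Lambda$.
\end{lemma}

\begin{proof}
Choose a cutoff function $\chi$ which equals $1$ near $\supp\Lambda$, is supported within Euclidean distance $1/\omega$ of this set, and satisfies $|\partial^\nu\chi|\le C_\nu\omega^{|\nu|}$. Then $|\wh\Lambda(\zeta)|\le C\|\chi\check\Phi_\zeta\|_{C^M}$, where $M$ is the order of $\Lambda$. Now use $|\la|\le\omega$, Lemma~\ref{local} and \eqref{upper}.
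\end{proof}

\begin{proposition}\label{key}
Let $\Lambda$ and $F$ be as in Theorem~\ref{indicator}, and let $\sigma>0$. Suppose that $|z|<2\sigma$ at every maximum point of $\psi_{\sigma,1}$ on $\supp\Lambda$. Then, for every neighbourhood $U\subset(0,\infty)$ of $\sigma$,
$$
\sup_UI_F^+\ge H_\Lambda(-\sigma^2,i).
$$
\end{proposition}

\begin{proof}
Write $\psi_{\sigma,1}(z,t)=t+S(|z|)$ and $\zeta_\tau=(-\sigma^2\tau^2,i\tau)$. Suppose that $I_F^+\le c$ on $U$, with $c<H_\Lambda(-\sigma^2,i)$. Taking $c$ close enough to this maximum, we may assume that
$$
\supp\Lambda\cap\{\psi_{\sigma,1}\ge c\}\subset\{|z|<r'\}
$$
for some $r'<2\sigma$. Fix $r''\in(r',2\sigma)$ and a smooth radial function $\chi_0(z)$ which equals $1$ for $|z|\le r'$ and is supported in $\{|z|<r''\}$. For a smooth radial function $\chi(z)$ put
$$
G_\chi(\la)=\wh{\chi\chi_0\Lambda}(\sigma^2\la^2,\la).
$$
By Lemma~\ref{direct}, this is an entire function of exponential type in one variable.

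\smallskip
\emph{Step 1. If $w_\tau\in\C$ and $w_\tau\to\sigma^2$ as $\tau\to+\infty$, then}
\begin{equation}\label{stable}
\limsup_{\tau\to+\infty}\frac1\tau\log|F(-w_\tau\tau^2,i\tau)|\le c .
\end{equation}
The functions $u_\tau(w)=\max\big(c,\tau^{-1}\log|F(-w\tau^2,i\tau)|\big)$, $\tau\ge1$, are continuous and subharmonic. They are uniformly bounded on a small closed disc centred at $\sigma^2$, and tend to $c$ pointwise on its real diameter. Majorize them by their Poisson integrals in each half-disc. By dominated convergence, $\limsup_\tau u_\tau(w)-c$ is at most a constant times the harmonic measure at $w$ of the semicircle. Hence, given $\eps>0$, we have $\limsup_\tau u_\tau\le c+\eps$ in a complex neighbourhood of $\sigma^2$. Hartogs' lemma makes this bound uniform in a smaller neighbourhood, and \eqref{stable} follows.

\smallskip
\emph{Step 2. If $\chi$ is a polynomial in $|z|^2$, then}
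\begin{equation}\label{poly}
\limsup_{\tau\to+\infty}\frac1\tau\log|G_\chi(i\tau)|\le c .
\end{equation}
By \eqref{rec}, $\wh{\chi\Lambda}(\zeta_\tau)$ is a combination of the values $F(-\sigma^2\tau^2+2ij\tau,i\tau)$, for finitely many integers $j$, with coefficients bounded for $\tau\ge1$. Step~1 applies to each of them, with $w_\tau=\sigma^2-2ij/\tau$. The distribution $\chi(1-\chi_0)\Lambda$ is supported in $\{\psi_{\sigma,1}\le c\}$, so its transform at $\zeta_\tau$ is $\lesssim e^{c\tau}$ by Lemma~\ref{direct}. Subtracting, we obtain \eqref{poly}.

\smallskip
\emph{Step 3. There are $C$ and $M$ such that, for every smooth radial $\chi$,}
\begin{equation}\label{uniform}
|G_\chi(i\tau)|\le C\|\chi\|_{C^M(|z|\le r'')}\,(1+\tau)^Me^{c\tau}\qquad\forall\tau>0 .
\end{equation}
If $\la$ is real and $\xi=\sigma^2\la^2$, then $V\le0$ on $[0,2\sigma]$, and so $h=0$ there. Lemma~\ref{local}(b) and \eqref{upper} give
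$$
|G_\chi(\la)|\le C\|\chi\|_{C^M(|z|\le r'')}\,|\la+i|^M\qquad\forall\la\in\R,
$$
with $C$ and $M$ independent of $\chi$. We use the Phragm\'en--Lindel\"of theorem in the following form \cite[\S6.2]{B}. If $g$ is holomorphic and of exponential type in the closed upper half-plane, $|g|\le1$ on $\R$ and $\limsup\tau^{-1}\log|g(i\tau)|\le c$, then $|g(\la)|\le e^{c\IM\la}$. Applied to a multiple of $(\la+i)^{-M}G_\chi(\la)$, it proves \eqref{uniform} for polynomials in $|z|^2$.

These polynomials approximate every smooth radial function in $C^M(|z|\le r'')$, as one sees by averaging polynomial approximations over $\Un$. For fixed $\tau$, both sides of \eqref{uniform} are continuous in this norm. So \eqref{uniform} holds in general.

\smallskip
\emph{Step 4. Division by the spherical function.}
Let $(z_0,t_0)$ be a maximum point of $\psi_{\sigma,1}$ on $\supp\Lambda$, and let $r_0=|z_0|$. Choose $\eps>0$ such that
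$$
r_0+\eps<r',\qquad t_1:=c-S(r_0)+\sigma\eps<t_0 .
$$
Let $\theta$ be a smooth radial function supported in $\{\,\big||z|-r_0\big|<\eps\}$.

For $\zeta=\zeta_\tau$ and $\tau$ large, $V=\tau^2(\sigma^2-r^2/4)>1$ on $[0,r'']$. By \eqref{ode}, $\phi$ is positive and increasing there, and Proposition~\ref{size} gives $\phi=\phi^*\approx e^{\tau S}$. The derivatives of $\phi(|z|)$ are $\lesssim\phi(|z|)$, and $S$ has Lipschitz constant $\sigma$. Hence $\chi=\theta/\phi$ has $C^M$ norm $\lesssim e^{-\tau(S(r_0)-\sigma\eps)}$. With this $\chi$, estimate \eqref{uniform} becomes
$$
\big|\langle\Lambda,\theta(z)e^{\tau t}\rangle\big|\lesssim e^{\tau t_1}.
$$
By the Phragm\'en--Lindel\"of and Paley--Wiener--Schwartz theorems in one variable, the compactly supported distribution $g\mapsto\langle\Lambda,\theta\otimes g\rangle$ on $\R$ vanishes for $t>t_1$. Since $\Lambda$ is radial, the same is true when $\theta$ is not radial. Thus $\Lambda$ vanishes near $(z_0,t_0)$, a contradiction.
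\end{proof}

\begin{proof}[Proof of Theorem~\ref{indicator}]
The reflection $t\mapsto-t$ changes $\wh\Lambda(\xi,\la)$ into $\wh\Lambda(\xi,-\la)$, so it suffices to treat the plus sign. Put
$$
T(\sigma,r)=\int_r^\infty\big(\sigma^2-s^2/4\big)_+^{1/2}\,ds .
$$
Then $T(\sigma,0)=\pi\sigma^2/2$. For $\sigma>0$, the derivative $\partial_\sigma T$ equals $2\sigma\arccos(r/2\sigma)$ if $r<2\sigma$, and $0$ if $r\ge2\sigma$. Hence
\begin{equation}\label{kappa}
\kappa(\sigma):=H_\Lambda(-\sigma^2,i)-\frac{\pi\sigma^2}2=\max_{(z,t)\in\supp\Lambda}\big(t-T(\sigma,|z|)\big)
\end{equation}
is nonincreasing and locally Lipschitz on $[0,\infty)$, and it tends to $-\infty$. We must show that $\kappa(\sigma_0)$ equals
$$
\ell=\sup_{\sigma>\sigma_0}\big(I_F^+(\sigma)-\pi\sigma^2/2\big).
$$
Lemma~\ref{direct} gives $I_F^+(\sigma)\le H_\Lambda(-\sigma^2,i)$, and so $\ell\le\kappa(\sigma_0)$.

Let $\sigma_*$ be the largest number with $\kappa(\sigma_*)=\kappa(\sigma_0)$. By absolute continuity there are points $\sigma>\sigma_*$, arbitrarily close to $\sigma_*$, at which $\kappa'$ exists and is negative. Fix such a $\sigma$, and let $(z,t)$ be a maximum point in \eqref{kappa}. The function $\kappa+T(\cdot,|z|)$ has a minimum at $\sigma$. Thus $\partial_\sigma T(\sigma,|z|)=-\kappa'(\sigma)>0$, which means that $|z|<2\sigma$. Proposition~\ref{key} therefore applies and gives $\ell\ge\kappa(\sigma)$. Letting $\sigma\to\sigma_*$, we get $\ell\ge\kappa(\sigma_0)$.
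\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $F\ne0$. If (1) holds, then $F$ is slowly growing on $\Sigma$. Lemma~\ref{direct} and Proposition~\ref{maxprinciple} give (2), and also (4) when $B$ is solid. Condition (4) implies (2), by \eqref{upper} and because $|\Phi_\zeta|\le1$ for $\zeta\in\Sigma$. Condition (2) implies (3), by the homogeneity of $H_B$ and the bound $H_B\le C\|\zeta\|$.

Assume (3). By Theorem~\ref{range} there is a radial $\Lambda$ with compact support such that $F=\wh\Lambda$ on $\Sigma$, and hence on $\C^2$. As in \eqref{kappa}, the functions $H_B(-\sigma^2,\pm i)-\pi\sigma^2/2$ are nonincreasing. So Theorem~\ref{indicator} gives $H_\Lambda(-\sigma^2,\pm i)\le H_B(-\sigma^2,\pm i)$ for all $\sigma\ge0$. By homogeneity and continuity,
$$
H_\Lambda(-\sigma^2,i\tau)\le H_B(-\sigma^2,i\tau)\qquad\forall\sigma\ge0,\ \tau\in\R .
$$
This says that $\supp\Lambda\subset\wt B$.
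\end{proof}

\begin{remark}
The supremum in Theorem~\ref{indicator} is needed. Let $F=\cos(s\sqrt\xi)$, $s>0$, which is the transform of the wave kernel of the sublaplacian. Then $I_F^\pm(\sigma)=s\sigma$, which tends to $0$ with $\sigma$. The theorem shows that the maximum of $t$ on the support is
$$
\sup_{\sigma>0}\big(s\sigma-\pi\sigma^2/2\big)=\frac{s^2}{2\pi}.
$$
This agrees with the height of the Carnot--Carath\'eodory ball of radius $s$, given by Dido's problem.
\end{remark}

\begin{remark}
Slow growth on $\Sigma$ cannot be dropped from condition (2). Adapting an example in \cite[\S8]{ADR}, let $F(\zeta)=\partial_\xi\phi_\zeta(1)$ and $B=\{|z|\le1,\ t=0\}$. By \eqref{a2}, $h_\zeta(1)$ changes by at most $1$ when $\xi$ does. So \eqref{upper} and Cauchy's estimate give $|F|\lesssim e^{H_B}$. But
$$
F(n\la,\la)=-\frac{e^{-\la/4}}{2\la}\sum_{k\ge1}\frac{(\la/2)^k}{k\,(n)_k}
$$
grows exponentially as $\la\to+\infty$.
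\end{remark}

\subsection{Square-integrable and smooth functions}

\begin{corollary}
Let $B$ be a nonempty solid compact set, and let $F$ be entire on $\C^2$.
\begin{enumerate}
\item[(a)] $F$ is the transform of a radial $L^2$ function supported in $\wt B$ if and only if it satisfies condition {\rm(4)} of Theorem~\ref{main} and $F|_\Sigma\in L^2(\mu)$.
\item[(b)] $F$ is the transform of a radial smooth function supported in $\wt B$ if and only if, for every $M$,
$$
|F(\zeta)|\le C_M(1+|\zeta|)^{-M}\max_{x\in B}|\Phi_\zeta(x^{-1})|\qquad\forall\zeta\in\C^2 .
$$
\end{enumerate}
\end{corollary}

\begin{proof}
Only the necessity in (b) is not contained in Theorems~\ref{range} and~\ref{main}. If $f$ is smooth, radial and supported in $\wt B$, then by Proposition~\ref{maxprinciple}
$$
|\zeta^\alpha\wh f(\zeta)|\le\|D^\alpha f\|_1\max_{\wt B}|\check\Phi_\zeta|\le\|D^\alpha f\|_1\,\omega^C\max_B|\check\Phi_\zeta|
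$$
for every $\alpha\in\N^2$, with $C$ independent of $\alpha$.
\end{proof}

\section{The inverse spherical transform}

Let $f$ be a radial Schwartz function whose transform is supported in a compact set $\Omega\subset\Sigma$. By the inversion formula, $f$ extends to an entire function on $\C^{2n+1}$ with
\begin{equation}\label{mirror}
|f|\le C\max_{\zeta\in\Omega}|\Phi_\zeta| .
\end{equation}
This is the counterpart of condition (4). In contrast with Theorem~\ref{main}, it does not even imply that the support of $\wh f$ is compact.

\begin{proposition}
There is a radial Schwartz function $f$ whose entire extension satisfies \eqref{mirror} with $\Omega=\{(2n,2),(2n,-2)\}$, and whose spherical transform has unbounded support in $\Sigma$.
\end{proposition}

\begin{proof}
Take a nonzero $g\in\cD((1,2))$, and let
$$
f(z,t)=e^{-|z|^2/2}\int e^{i\la t}g(\la)\,d\la .
$$
Since $\Phi_{2n,\pm2}(z,t)=e^{\pm2it}e^{-|z|^2/2}$ and the integral is $O(e^{2|\IM t|})$, estimate \eqref{mirror} holds. The formula for the Laplace transform of Laguerre polynomials gives, for $\la>0$,
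$$
\wh f\big((2j+n)\la,\la\big)=\frac{c_n\,g(\la)}{(2+\la)^n}\Big(\frac{2-\la}{2+\la}\Big)^j,\qquad c_n>0 .
$$
If $g(\la)\ne0$, this is nonzero for every $j$.
\end{proof}

\end{document}
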